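\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{Exact Optimality and Nonparametric Minimaxity\\ of Frobenius Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frobenius tests of $\Sigma=I_p$ are known to be optimal for Gaussian data in several limiting senses. We prove optimality results that need neither a limit nor Gaussianity. For every $n$, $p$ and level, the Gaussian Frobenius test is exactly the Bayes test against a possibly improper prior on any Frobenius sphere of radius below $\sqrt p$. A test of the same level that matches its power on one such sphere must coincide with it. John's sphericity test has an analogous property. So does the Frobenius U-statistic test, under every null distribution with four moments. The priors are reweighted exit laws of diffusions. The same construction gives the exact local minimax power in the nonparametric model. Under $4+\eta$ moments, with dependent coordinates and $p=o(n\log n)$, the Frobenius test is locally asymptotically minimax at a null law if and only if $\sup_{\|A\|_F=1}\var(X'AX)=o(p)$. At null laws with independent coordinates it is minimax for every ratio $p/n$. The minimax bound extends to general moment restrictions and to kernel goodness-of-fit tests.
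\end{abstract}

\section{Introduction}

A standard way to test a hypothesis about a large covariance matrix is to measure the Frobenius distance between the sample matrix and the null. The criteria of John (1971) and Nagao (1973) are of this kind. Ledoit and Wolf (2002) adapted them to dimensions comparable with the sample size. Chen, Zhang and Zhong (2010) introduced U-statistic versions that remain valid for non-Gaussian data.

Several optimality properties are known. John's test is locally best among invariant tests. Cai and Ma (2013) showed that the U-statistic test has the minimax separation rate when $p/n$ is bounded, and Butucea and Zgheib (2016) found sharp constants for weighted versions over ellipsoids. Hansen, Ploberger and Tong (2026), henceforth HPT, proved that the corrected Frobenius test is asymptotically the Neyman--Pearson test against a Gaussian Orthogonal Ensemble mixture when $p/n\to\gamma$. They deduced an asymptotic rigidity theorem. All of these statements concern Gaussian data, and each requires that the radius shrink or the sample grow. We ask: \emph{is the Frobenius test optimal at a given sample size, and is it optimal at the non-Gaussian distributions for which it is used?}

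One observation drives our answers. The function $\theta\mapsto e^{\ip\theta y}$ is an eigenfunction of the Laplacian with eigenvalue $|y|^2$. Let $\theta$ follow a Brownian motion started at the null, and discount at a rate equal to the critical value. The unnormalized likelihood is then a submartingale for samples that the quadratic test rejects, and a supermartingale for samples that it accepts. Stopping the motion on a surface produces a prior on that surface whose Bayes test is the quadratic test.

Our first result is exact Gaussian optimality (Theorems~\ref{thm:gauss} and~\ref{thm:john}). Nagao's test and its trace-corrected version are Bayes against a prior on any compact surface enclosing $I_p$, and on any Frobenius sphere of radius below $\sqrt p$. Rigidity follows with no error term: every different test of the same level loses power somewhere on each of these surfaces. A second diffusion handles John's test, where the scale is unknown.

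Our second result removes Gaussianity (Theorem~\ref{thm:any}). Under an arbitrary null law, the U-statistic test is exactly Bayes against a mixture of i.i.d.\ laws at a prescribed Frobenius distance. The equal-time products that the U-statistic deletes turn out to be the It\^o compensator of the tilt.

Our third result is the sharp nonparametric power bound (Theorems~\ref{thm:minimax} and~\ref{thm:cov}). There are about $p^2/2$ moment restrictions, typically far more than observations. We nevertheless obtain the local minimax power with its exact constant, show that a self-normalized Frobenius test attains it, and show that every attaining test agrees with that test asymptotically. Under $4+\eta$ moments and $p=o(n\log n)$, we characterize the null laws at which the Frobenius test is minimax. The theory covers uncorrelated but dependent coordinates, which HPT leave outside even their null theory. Earlier minimax results for such statistics beyond the Gaussian model typically concern rates; see Li and Yuan (2019), Kim and Ramdas (2020), and Blanchard and Fermanian (2021).

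Several classical ideas are close to ours. Admissibility of convex acceptance regions goes back to Birnbaum (1955) and Stein (1956). Kiefer and Schwartz (1965) constructed exact priors for multivariate tests, and Brown and Marden (1989, 1992) characterized limits of Bayes tests and local admissibility. Those results do not place the prior on a prescribed surface. Priors on a shell appear in Wald (1943) and Andrews and Ploberger (1995), where the shell matches the statistic, and in Giri, Kiefer and Stein (1963). Our basic lemma is Wald's fundamental identity, with the motion in the parameter rather than in the data. The random densities of Section~\ref{sec:any} are the multiplicative chaos of Kahane (1985), and their evolution is the stochastic localization of Eldan (2013). We have not found their exit laws used as priors for testing.

Section~\ref{sec:setup} defines the statistics and the priors. Section~\ref{sec:exact} contains the exact results and Section~\ref{sec:minimax} the minimax theory. Sections~\ref{sec:scope} and~\ref{sec:disc} discuss limits and open questions. The remaining proofs are in the supplementary material after the main text.

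\section{Quadratic statistics and exit priors}\label{sec:setup}

\subsection{The statistics}

Let $X_1,\dots,X_n$ be i.i.d.\ on a measurable space $\mathcal X$, and let $g$ map $\mathcal X$ into a separable Hilbert space $\mathcal H$ with norm $|\cdot|$. To test $\E g(X)=0$, put $K(x,y)=\ip{g(x)}{g(y)}$ and
\begin{equation}\label{eq:U}
U=\sum_{i<j}K(X_i,X_j)=\frac12\Big\{\Big|\sum_i g(X_i)\Big|^2-\sum_i|g(X_i)|^2\Big\}.
\end{equation}
For covariance testing, $\mathcal X=\mathbb R^p$ and $\mathcal H$ is the space of symmetric matrices with the Frobenius inner product. We write $\Sigma=\E XX'$ and $S=n^{-1}\sum_iX_iX_i'$. The map
\[
g^{F}(x)=xx'-I_p
\]
tests $\Sigma=I_p$, and $U$ is then $2n^2$ times the corrected statistic of HPT. Its off-diagonal part $g^{od}$ tests that $\Sigma$ is diagonal. Other choices give tests of a mean, chi-square tests and kernel goodness-of-fit tests.

\subsection{Exact Bayes tests}

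Let $\mathsf P_0$ be a null law for the whole sample and $\mathcal S$ a family of laws dominated by it. A \emph{prior on $\mathcal S$} is a $\sigma$-finite measure $\pi$ on an index space, together with jointly measurable likelihood ratios $\ell_\omega$ of members of $\mathcal S$. Put $L_\pi=\int\ell_\omega\,d\pi(\omega)$. We say that \emph{$\{T>c\}$ is exactly Bayes against $\mathcal S$} if some prior on $\mathcal S$ satisfies
\begin{equation}\label{eq:sign}
\sign(L_\pi-1)=\sign(T-c)\qquad\mathsf P_0\text{-a.s.}
\end{equation}
The Neyman--Pearson argument applies even when $\pi$ is infinite. Write $\beta_\varphi$ for the power function of a test $\varphi$.

\begin{proposition}[Exact rigidity]\label{prop:np}
Suppose \eqref{eq:sign} holds. Let $\varphi^*$ equal one on $\{T>c\}$ and zero on $\{T<c\}$, and have size $\alpha\in(0,1)$. Then $\int(1-\beta_{\varphi^*})\,d\pi\le1$, and every test $\varphi$ satisfies
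\begin{equation}\label{eq:regret}
\int(1-\beta_\varphi)\,d\pi=\int(1-\beta_{\varphi^*})\,d\pi
+\E_0\big\{|L_\pi-1|\,|\varphi-\varphi^*|\big\}+(\alpha-\E_0\varphi).
\end{equation}
In particular, if $\E_0\varphi\le\alpha$ and $\beta_\varphi\ge\beta_{\varphi^*}$ on $\mathcal S$, then $\varphi=\varphi^*$ almost surely on $\{T\ne c\}$.
\end{proposition}

\begin{proof}
By Tonelli's theorem, $\int(1-\beta_\varphi)\,d\pi=\E_0\{(1-\varphi)L_\pi\}$. By \eqref{eq:sign}, and with $0\cdot\infty=0$, we have $(1-\varphi^*)L_\pi\le1$ and
\[
(1-\varphi)L_\pi=(1-\varphi^*)L_\pi+|L_\pi-1||\varphi-\varphi^*|+\varphi^*-\varphi .
\]
Take expectations.
\end{proof}

The first assertion shows that $\pi$ is finite whenever $\beta_{\varphi^*}$ is bounded away from one on $\mathcal S$. In that case $\varphi^*$ is an ordinary Neyman--Pearson test against a mixture.

\subsection{The exit identity}

Let $B$ be a standard Brownian motion in a Euclidean space, with law $\W$. Let $\W^y$ be its law when the drift $y$ is added. In expectations over $B$ the data are held fixed.

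\begin{lemma}\label{lem:exit}
Let $Y$ be a vector statistic, $R$ a real statistic, and $T=(|Y|^2-R)/2$. Let $\tau$ be a stopping time of $B$ with $0<\tau<\infty$ almost surely under every $\W^y$. Then, for every $c\in\mathbb R$,
\begin{equation}\label{eq:exit}
\E_{\W}\big[e^{-c\tau}\exp\{\ip{B_\tau}{Y}-\tau R/2\}\big]=\E_{\W^Y}\big[e^{(T-c)\tau}\big].
\end{equation}
This quantity is above, equal to or below one according as $T$ is above, equal to or below $c$.
\end{lemma}

\begin{proof}
By the Cameron--Martin formula, $\exp\{\ip{B_\tau}{Y}-\tau|Y|^2/2\}$ is the density of $\W^Y$ with respect to $\W$ on the stopped $\sigma$-field. The remaining factor on the left is $e^{(T-c)\tau}$.
\end{proof}

The stopping rule is arbitrary, so it can be chosen to put the prior on the surface of interest.

\section{Exact optimality}\label{sec:exact}

\subsection{Gaussian identity testing}

Let $X_i\sim N_p(0,\Sigma)$ and consider statistics
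\begin{equation}\label{eq:T}
T=\|\mathsf AS\|_F^2+\ip bS,
\end{equation}
where $b$ is a symmetric matrix and $\mathsf A$ is a positive definite linear operator on symmetric matrices. Up to constants, this class contains Nagao's statistic $\|S-I_p\|_F^2$. It also contains $\|S-I_p\|_F^2-2(p/n)\tr S$, which arises from the mixture likelihood of HPT, and, for $p<n$, the identity statistic of Ledoit and Wolf.

\begin{theorem}[Optimality on every enclosing surface]\label{thm:gauss}
Let $n,p\ge1$ and $c\in\mathbb R$. Let $D$ be an open set of positive definite matrices that contains $I_p$ and on which $\|\Sigma\|_\op$ is bounded away from zero and infinity. Let $\partial D$ be its boundary in the positive definite cone. For testing $\Sigma=I_p$, the region $\{T>c\}$ is exactly Bayes against $\{N_p(0,\Sigma)^{\otimes n}:\Sigma\in\partial D\}$. The prior is finite if $D\cup\partial D$ is compact, and orthogonally invariant if $T$ and $D$ are.
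\end{theorem}

The ball $\{\|\Sigma-I_p\|_F<\rho\}$ qualifies for $0<\rho<\sqrt p$, since $1-\rho/\sqrt p\le\|\Sigma\|_\op\le1+\rho$ there. So do all Kullback--Leibler balls, and operator-norm balls of radius below one. Ties have probability zero because $T$ is a nonconstant polynomial in the data. By Proposition~\ref{prop:np}, any other test of the same level is strictly less powerful at some point of \emph{each} of these spheres. This applies in particular to a Frobenius test combined with a largest-eigenvalue screen and recalibrated to exact level.

One case is elementary. For Nagao's statistic and a small Frobenius sphere in $\Sigma^{-1}$, a reweighted uniform prior works by rotational symmetry. The diffusion is needed once the surface and the statistic no longer share that symmetry.

\subsection{Unknown scale}

John's test of $\Sigma\propto I_p$ rejects when $\|y\|_F^2>c$, where $y=S/\tr S-I_p/p$ and $0<c<1$. Describe the shape of an alternative by the traceless matrix $\theta=p\Sigma^{-1}/\tr\Sigma^{-1}-I_p$.

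\begin{theorem}[John's test]\label{thm:john}
Let $n,p\ge2$. Let $D$ be an open neighborhood of zero in the traceless symmetric matrices, with closure contained in $\{\theta:I_p+\theta\succ0,\ c\|\theta\|_F^2<1\}$. In the experiment reduced by scale invariance, $\{\|y\|_F^2>c\}$ is exactly Bayes against the shapes in $\partial D$, with a finite prior.
\end{theorem}

Every sphere $\|\theta\|_F=\rho<1$ is covered, so John's local optimality persists at positive distances from the null. Here the likelihood is not exponential, and Brownian motion is replaced by a diffusion that is elliptic on the ball $c\|\theta\|_F^2<1$.

\subsection{Arbitrary distributions}\label{sec:any}

Let $P$ be any law with $\E_Pg=0$ and $\E_P|g|^2<\infty$. If $\mathcal H$ is finite-dimensional, let $B$ be Brownian motion in $\mathcal H$ and put $B_t(x)=\ip{B_t}{g(x)}$. Define random laws $Q_t$ by
\begin{equation}\label{eq:tilt}
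M_t(x)=\exp\{B_t(x)-t|g(x)|^2/2\},\qquad Z_t=\int M_t\,dP,\qquad dQ_t=\frac{M_t}{Z_t}\,dP .
\end{equation}
We also allow the \emph{kernel case}: $\mathcal X$ is a compact metric space, $g$ is continuous, and the centered Gaussian process with covariance $K$ has continuous paths. There $B_t(\cdot)$ is the $C(\mathcal X)$-valued Brownian motion with covariance $\min(s,t)K(x,y)$.

\begin{theorem}[Optimality under every null law]\label{thm:any}
Suppose that $\mathcal H$ is finite-dimensional or that the kernel case holds. Let $n\ge2$, $c\in\mathbb R$ and $0<\rho<r_0$, where $r_0$ is the $P$-essential infimum of $|g|$. For testing $P^{\otimes n}$, the region $\{U>c\}$ is exactly Bayes against the laws $Q^{\otimes n}$ with $Q$ of the form \eqref{eq:tilt} and $|\E_Qg|=\rho$.
\end{theorem}

Since $|g^F(x)|^2=(|x|^2-1)^2+p-1$, the theorem applies to the corrected Frobenius statistic for every law with $\Sigma=I_p$ and finite fourth moments, and every $\rho<\sqrt{p-1}$. The alternatives have $\|\Sigma-I_p\|_F=\rho$. Their densities with respect to $P$ are bounded and proportional to $\exp\{x'Ax-t(|x|^2-1)^2/2\}$. If $P$ is symmetric about zero, so are they.

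The prior is $e^{-c\tau}Z_\tau^n\,d\W$, where $\tau$ is the first time at which $|\E_{Q_t}g|=\rho$. By \eqref{eq:U}, the product $\prod_iM_t(X_i)$ has the form required in Lemma~\ref{lem:exit}, with $T=U$. What remains is to prove that the sphere is reached under every drift.

\section{Local minimax power in the nonparametric model}\label{sec:minimax}

\subsection{General moment restrictions}

Now let $\mathcal X$, $\mathcal H$, $g$ and $P$ depend on $n\to\infty$, with $\E_Pg=0$. All laws considered have $\E|g|^2<\infty$. Let $\mu_Q$ and $\Omega_Q$ be the mean and covariance operator of $g$ under $Q$, and let $K_Q(x,y)=\ip{g(x)-\mu_Q}{g(y)-\mu_Q}$. Moments of kernels refer to two independent observations. Put
\[
\Omega=\Omega_P,\qquad \sigma^2=\E_PK^2=\|\Omega\|_\HS^2>0,\qquad
v^2=\binom n2\sigma^2,\qquad s(Q)=\frac{n|\mu_Q|^2}{\sqrt2\,\sigma}.
\]
Fix $q\in(2,3]$.

\begin{assumption}[No dominant direction]\label{ass:A}
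$\|\Omega\|_\op=o(\sigma)$.
\end{assumption}

\begin{assumption}[Moments]\label{ass:B}
For each $n$ there is a bounded map $h$ into a finite-dimensional subspace of $\mathcal H$, with $\E_Ph=0$, such that the kernels $H(x,y)=\ip{h(x)}{h(y)}$ and $J(x,y)=\ip{(g-h)(x)}{(g-h)(y)}$ satisfy $\E_PJ^2=o(\sigma^2)$ and
\[
\E_P\big[(|K|^q+|H|^q)e^{a|H|/(n\sigma)}\big]=o(n^{q/2-1}\sigma^q)\qquad\text{for every }a>0.
\]
\end{assumption}

If $\sup_x|g(x)|^2=O(n\sigma)$, one can take for $h$ a projection of $g$ of sufficiently high rank. Assumption~\ref{ass:B} then reduces to the Lyapunov condition $\E_P|K|^q=o(n^{q/2-1}\sigma^q)$. In that case the assumptions are those commonly used to prove that $U$ is asymptotically normal (compare Hall, 1984).

The neighborhoods of $P$ restrict only moments:
\begin{align*}
\mathcal N_n(\epsilon)&=\{Q:\|\Omega_Q-\Omega\|_\HS\le\epsilon\sigma,\ \E_Q|K_Q|^q\le\epsilon n^{q/2-1}\sigma^q\},\\
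\mathcal A_n(s,\epsilon)&=\{Q\in\mathcal N_n(\epsilon):s(Q)\ge s\}.
\end{align*}
Fix $\alpha\in(0,1)$ and write $z=z_{1-\alpha}$. The self-normalized test
\[
\psi_n=1\{U>z\hat v\},\qquad \hat v^2=\sum_{i<j}K(X_i,X_j)^2,
\]
uses no knowledge of $P$. A competitor $\varphi_n$ has \emph{asymptotic level $\alpha$} if $\limsup_n\E_P\varphi_n\le\alpha$. It may depend on $P$ and need not be valid at any other null law.

\begin{theorem}[Sharp minimax bound and rigidity]\label{thm:minimax}
Suppose Assumptions~\ref{ass:A} and~\ref{ass:B} hold. Fix $s>0$ and let $\epsilon_n\to0$ sufficiently slowly.
\begin{enumerate}
\item[(i)] $\sup_{Q\in\mathcal N_n(\epsilon_n)}|\E_Q\psi_n-\Phi(s(Q)-z)|\to0$.
\item[(ii)] There are probability measures $\pi_n$ on $\mathcal A_n(s,\epsilon_n)$ whose mixtures $G_n=\int Q^{\otimes n}d\pi_n(Q)$ satisfy, under $P$,
\[
\log\frac{dG_n}{dP^{\otimes n}}=s\frac Uv-\frac{s^2}2+o_P(1),\qquad \frac Uv\Rightarrow N(0,1).
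\]
\item[(iii)] Every sequence of tests of asymptotic level $\alpha$ satisfies
\[
\limsup_n\inf_{Q\in\mathcal A_n(s,\epsilon_n)}\E_Q\varphi_n\le\Phi(s-z).
\]
If the infimum converges to $\Phi(s-z)$, as it does for $\psi_n$, then $\E_P|\varphi_n-\psi_n|\to0$.
\end{enumerate}
\end{theorem}

The idea behind (ii) is that \eqref{eq:exit}, with $c=0$ and the deterministic time $s/v$, gives the mixture $e^{sU/v}$ exactly. This mixture can have infinite mass, even for Gaussian covariance testing. Stopping the tilt when its mean leaves a ball controls the mass and changes the likelihood only on rare samples.

\subsection{When the Frobenius test is minimax}

Call a sequence of tests of asymptotic level $\alpha$ \emph{locally minimax at $P$} if the following holds for every $s>0$ and all $\epsilon_n\to0$ sufficiently slowly: no competitor of asymptotic level $\alpha$ exceeds its minimum power over $\mathcal A_n(s,\epsilon_n)$ by a fixed amount along a subsequence.

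\begin{theorem}[Characterization]\label{thm:cov}
Let $g=g^F$ or $g=g^{od}$, and let $p\to\infty$. Suppose that $\E_PXX'=I_p$ and that, for fixed $\eta,C>0$,
\begin{equation}\label{eq:mom}
\sup_{|u|=1}\E_P|u'X|^{4+\eta}\le C .
\end{equation}
Suppose also that $p=o(n\log n)$, or that the coordinates are independent and centered under $P$. Take $q=\min(3,2+\eta/4)$. Then $\psi_n$ is locally minimax at $P$ if and only if
\begin{equation}\label{eq:qf}
\sup_{\|A\|_F=1}\var_P(X'AX)=o(p),
\end{equation}
where $A$ is symmetric and, for $g^{od}$, has zero diagonal. If \eqref{eq:qf} holds, so do all conclusions of Theorem~\ref{thm:minimax}. If it fails, no critical values $c_n$ make $1\{U>c_n\}$ locally minimax. Independent centered coordinates always satisfy \eqref{eq:qf}.
\end{theorem}

At the Gaussian law, $\sigma\sim\sqrt2\,p$, and the minimax power at Frobenius distance $\delta$ is $\Phi(n\delta^2/(2p)-z)$. This is the power curve of Cai and Ma and the envelope of HPT.

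For a dependent example, let $X=rZ$, where $Z\sim N_p(0,I_p)$ and $r$ is an independent scalar with a fixed law, $\E r^2=1$ and $\E|r|^{4+\eta}<\infty$. Put $\kappa=\E r^4$. This is the common-scale design in which the feasible test of HPT overrejects. For $g^{od}$ we have $\Omega=2\kappa I$ on zero-diagonal matrices. Hence $\psi_n$ is valid and minimax, with power $\Phi(n\delta^2/(2\kappa p)-z)$, where $\delta^2=\sum_{i\ne j}\Sigma_{ij}^2$. No test can recover the lost factor $\kappa$ uniformly over the alternatives. For $g^F$, the choice $A=I_p/\sqrt p$ violates \eqref{eq:qf} when $\kappa>1$, so the full Frobenius test is not minimax at this law.

\section{Scope of the theory}\label{sec:scope}

Exact Bayes optimality on a sphere is not exact minimaxity there, because finite-sample power varies over the sphere. We claim minimaxity only asymptotically. The exact results use the exact null critical value, which in Theorem~\ref{thm:any} depends on $P$.

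Theorems~\ref{thm:any}--\ref{thm:cov} concern a nonparametric model. Their least favorable alternatives have dependent coordinates even when $P$ does not, and a narrower model may admit better tests. Some restriction like $\mathcal N_n(\epsilon)$ is necessary, since otherwise rare outliers can change $\Sigma$ without being observed. The hypotheses concern $\E XX'$; we do not treat demeaning or standardization by sample variances.

\section{Discussion}\label{sec:disc}

The Bayes property of Frobenius tests comes from their quadratic form and holds at every sample size. High dimension adds one thing: under \eqref{eq:qf} the power is nearly constant on spheres, and the Bayes test becomes minimax. Two questions remain. We do not know whether $p=o(n\log n)$ can be relaxed under \eqref{eq:mom} alone. Nor do we know whether the sum of squared sample correlations has an exact property like that of Theorem~\ref{thm:john}.

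\clearpage
\begin{center}{\large\bfseries Supplementary Material}\end{center}
\appendix
\numberwithin{equation}{section}

\section{Proofs for Section \ref{sec:exact}}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
With $\theta=\frac n2(I_p-\Sigma^{-1})$, the likelihood ratio is $\ell_\Sigma=(\det\Sigma)^{-n/2}e^{\ip\theta S}$. Let $B$ be Brownian motion in the symmetric matrices and set
\[
\theta_t=\sqrt2\,\mathsf AB_t+tb,\qquad \Theta_t=I_p-2\theta_t/n .
\]
Let $\tau>0$ be the exit time of $\Theta_t$ from the open set $\{\Sigma^{-1}:\Sigma\in D\}$. On that set the smallest eigenvalue lies in a compact subinterval of $(0,\infty)$.

Under $\W^y$, $\Theta_t$ is a nondegenerate Brownian motion with a constant drift $V$. If $V\succ0$, then $\lambda_{\min}(\Theta_t)\to\infty$. Otherwise $u'Vu\le0$ for some unit vector $u$, and $u'\Theta_tu$ hits zero. In both cases $\tau<\infty$ almost surely. Moreover $\Theta_\tau\succ0$ and $\Sigma_\tau:=\Theta_\tau^{-1}\in\partial D$.

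Let $\pi$ be the image under $\Sigma_\tau$ of $e^{-c\tau}(\det\Sigma_\tau)^{n/2}\,d\W$. Then $L_\pi=\E_\W[e^{-c\tau}e^{\ip{\theta_\tau}S}]$. Lemma~\ref{lem:exit}, with $Y=\sqrt2\,\mathsf AS$ and $R=-2\ip bS$, gives \eqref{eq:sign} at every value of $S$.

Suppose $D\cup\partial D$ is compact. If $T(S_0)\le c$ for some symmetric $S_0$, then $1\ge L_\pi(S_0)\ge\pi(\partial D)\min_{\partial D}\ell_\Sigma(S_0)$, so $\pi$ is finite. If there is no such $S_0$, the test always rejects, and twice the prior for the critical value $\min T$ is finite and satisfies \eqref{eq:sign}. Finally, if $T$ is orthogonally invariant, then $\mathsf A$ commutes with conjugation and $b\propto I_p$. If $D$ is also invariant, so is $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:john}]
The maximal invariant is the data matrix divided by its Frobenius norm. Integrating out the radius gives its likelihood ratio
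\[
\det(I_p+\theta)^{n/2}f(\theta),\qquad f(\theta)=(1+\xi)^{-m},\qquad \xi=\ip\theta y,\quad m=np/2 .
\]
Here $1+\xi=\tr\{(I_p+\theta)S\}/\tr S>0$ on $\bar D$. In orthonormal coordinates on the traceless matrices, put
\[
\mathcal G=\sum_{i,j}(\delta_{ij}-c\theta_i\theta_j)\partial_i\partial_j-2c(m+1)\sum_i\theta_i\partial_i,\qquad k=cm(m+1).
\]
Differentiation gives
\begin{align*}
(\mathcal G-k)f&=m(m+1)(1+\xi)^{-m-2}\big[\|y\|_F^2-c\{\xi^2-2\xi(1+\xi)+(1+\xi)^2\}\big]\\
&=m(m+1)(1+\xi)^{-m-2}(\|y\|_F^2-c).
\end{align*}
The operator $\mathcal G$ has smooth coefficients and is uniformly elliptic near the compact set $\bar D$. Its diffusion $\theta_t$, started at zero, therefore leaves $D$ at a time $\tau>0$ with finite mean. By Dynkin's formula,
\[
\E[e^{-k\tau}f(\theta_\tau)]=1+m(m+1)(\|y\|_F^2-c)\,\E\int_0^\tau e^{-kt}(1+\ip{\theta_t}y)^{-m-2}dt .
\]
The last expectation is positive. Hence the law of $\theta_\tau$, weighted by the bounded factor $e^{-k\tau}\det(I_p+\theta_\tau)^{-n/2}$, satisfies \eqref{eq:sign}.
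\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Let $\mu_t$ and $\Omega_t$ be the mean and covariance of $g$ under $Q_t$, and let $\tau=\inf\{t>0:|\mu_t|\ge\rho\}$. Assume first that $d=\dim\mathcal H<\infty$.

\emph{Step 1: continuity.} For $t>0$ we have $M_t\le\exp\{|B_t|^2/(2t)\}$. By dominated convergence, $Z_t$ and $\int gM_t\,dP$ are continuous on $(0,\infty)$. Both are $\W$-martingales. By backward martingale convergence and Blumenthal's zero--one law, they tend to $1$ and $0$ as $t\downarrow0$. Thus $\tau>0$ almost surely under $\W$, and also under the locally equivalent laws $\W^y$. If $\tau<\infty$, then $|\mu_\tau|=\rho$.

\emph{Step 2: the sphere is reached.} Under $\W^y$ write $B_t=ty+W_t$, with $W$ a standard Brownian motion, and put $y_t=B_t/t$. The density of $Q_t$ is proportional to $\exp(-t|g-y_t|^2/2)$. Weighting by a decreasing function of $|g-y_t|^2$ cannot raise its mean, so
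\[
\tr\Omega_t+|\mu_t-y_t|^2=\E_{Q_t}|g-y_t|^2\le\E_P|g|^2+|y_t|^2 .
\]
Hence $\tr\Omega_t$ is integrable and $\E_{\W^y}|\mu_t|^2$ is bounded for $t\ge1$. The Jacobian of $\mu_t$ as a function of $W_t$ is $\Omega_t$. Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
t\,\E_{\W^y}\tr\Omega_t=\E_{\W^y}\int W_t(x)\,dQ_t(x)=\E_{\W^y}\ip{W_t}{\mu_t}=O(\sqrt{dt}).
\end{equation}
On $\{\tau>t\}$ we have $\tr\Omega_t=\E_{Q_t}|g|^2-|\mu_t|^2\ge r_0^2-\rho^2$. Markov's inequality now gives $\W^y(\tau>t)\to0$.

\emph{Step 3: the mixture.} The prior $e^{-c\tau}Z_\tau^n\,d\W$ on the laws $Q_\tau^{\otimes n}$ has $L_\pi=\E_\W[e^{-c\tau}\prod_iM_\tau(X_i)]$. Apply Lemma~\ref{lem:exit} with $Y=\sum_ig(X_i)$ and $R=\sum_i|g(X_i)|^2$.

\emph{The kernel case.} Here $Q_t$ is continuous in total variation on $[0,\infty)$, which gives Step 1. The Cameron--Martin formula holds with $\sum_iB_t(X_i)$ in place of $\ip{B_t}Y$, and the shifted process is $B_t(x)=t\ip Y{g(x)}+W_t(x)$. This gives Step 3. The first equality in \eqref{eq:ibp} holds for finitely supported $P$. It extends to general $P$ by weak approximation, since the integrands are continuous and dominated by a constant or by $\sup_x|W_t(x)|$. Its right side is at most $\sqrt t\,\E\sup_x|W_1(x)|$, which is finite for a continuous Gaussian process on a compact space. This gives Step 2.
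\end{proof}

\section{The power of the U-statistic test}

The next lemma is a Lindeberg replacement of a familiar type; see Xu, Zhang and Wu (2014) and Huang, Liu, Duncan and Gandy (2023). It does not use Assumptions~\ref{ass:A} or~\ref{ass:B}.

\begin{lemma}\label{lem:replace}
Let $\epsilon_n\to0$ and $Q=Q_n\in\mathcal N_n(\epsilon_n)$. Put $m=\sqrt{n/\sigma}\,\mu_Q$, so that $|m|^2=\sqrt2\,s(Q)$. Put $\Gamma=\Omega_Q/\sigma$ and $\hat\zeta=(n\sigma)^{-1/2}\sum_ig(X_i)$, and let $\zeta\sim N(m,\Gamma)$. Under $Q$:
\begin{enumerate}
\item[(a)] If $m$ is bounded and $u_1,\dots,u_k$ are bounded vectors, with $k$ fixed, then
\[
\big(2U/(n\sigma),\ip{\hat\zeta}{u_1},\dots,\ip{\hat\zeta}{u_k}\big)\quad\text{and}\quad
\big(|\zeta|^2-\tr\Gamma,\ip{\zeta}{u_1},\dots,\ip{\zeta}{u_k}\big)
\]
are tight and have the same weak limits along subsequences.
\item[(b)] $\hat v/v=1+o_P(1+s(Q))$.
\item[(c)] If $s(Q)\to\infty$, then $U/\{vs(Q)\}\to1$ in probability.
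\end{enumerate}
\end{lemma}

\begin{proof}
With $\bar g_i=g(X_i)-\mu_Q$,
\[
\frac{2U}{n\sigma}=\frac2{n\sigma}\sum_{i<j}\ip{\bar g_i}{\bar g_j}
+\frac{n-1}n\Big\{\frac2{\sqrt{n\sigma}}\sum_i\ip{\bar g_i}m+|m|^2\Big\}.
\]
The variance is $O(1+|m|^2)$, which proves (c) and tightness.

For (a), include $m$ among the $u_l$. Replace the $\bar g_i$ one at a time by independent vectors $\gamma_i\sim N(0,\Omega_Q)$. The vector of statistics is affine in each argument. For a test function with three bounded derivatives, the first two Taylor terms therefore cancel in expectation, and each replacement costs at most a constant times the $q$th moments of the increments.

By Jensen's inequality, $\E\ip{\bar g_1}{\Omega_Q\bar g_1}^{q/2}\le\E_Q|K_Q|^q$. Hence the inner product of two independent vectors of either kind has $q$th moment at most $C\E_Q|K_Q|^q$. The Marcinkiewicz--Zygmund inequality, applied conditionally on the vector being replaced, bounds the total cost of the quadratic term by
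\[
Cn^{1+q/2}(n\sigma)^{-q}\,\E_Q|K_Q|^q\le C\epsilon_n .
\]
For the linear terms, put $\delta=\epsilon_n^{1/3}$. The component of $u_l$ in the eigenspaces of $\Omega_Q$ below $\delta\sigma$ contributes variance $O(\delta)$ and can be dropped. The remaining component $u$ satisfies $\ip wu^2\le C\ip w{\Omega_Qw}/(\delta\sigma)$ for all $w$. The total cost of the linear terms is thus $O(\epsilon_n\delta^{-q/2}+n^{1-q/2})\to0$. Finally, $\sum_i|\gamma_i|^2/(n\sigma)=\tr\Gamma+O_P(n^{-1/2})$, which identifies the Gaussian version.

For (b), $\binom n2^{-1}\sum_{i<j}K_Q(X_i,X_j)^2$ is an average of means of $\lfloor n/2\rfloor$ i.i.d.\ terms. By the von Bahr--Esseen inequality, its central absolute moment of order $q/2$ is at most $Cn^{1-q/2}\E_Q|K_Q|^q=o(\sigma^q)$. Its mean is $\sigma^2(1+o(1))$. Also
\[
\E_Q(K-K_Q)^2=2\ip{\mu_Q}{\Omega_Q\mu_Q}+|\mu_Q|^4\le C\sigma^2\{s(Q)/n+s(Q)^2/n^2\}.
\]
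The triangle inequality in $\ell^2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}(i)]
It suffices to consider sequences $Q_n$ along which $s(Q_n)$ converges in $[0,\infty]$. If the limit is infinite, parts (b) and (c) show that the power tends to one. Otherwise use part (a). Assumption~\ref{ass:A} gives $\|\Gamma\|_\op\to0$, while $\|\Gamma\|_\HS\to1$. Diagonalizing $\Gamma$ shows that $|\zeta|^2-\tr\Gamma-|m|^2\Rightarrow N(0,2)$. Thus $U/v-s(Q_n)\Rightarrow N(0,1)$, and (b) allows $\hat v$ to replace $v$.
\end{proof}

By Assumption~\ref{ass:B}, $P\in\mathcal N_n(\epsilon_n)$ when $\epsilon_n\to0$ slowly. In particular $U/v\Rightarrow N(0,1)$ under $P$.

\section{Proof of Theorem \ref{thm:minimax}(ii) and (iii)}

Define $M_t$, $Z_t$ and $Q_t$ by \eqref{eq:tilt} with $h$ in place of $g$. Let $U^h=\sum_{i<j}H(X_i,X_j)$ and $t_1=(s+1)/v$, so that $t_1\asymp1/(n\sigma)$. Put
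\[
m_t=\int hM_t\,dP,\qquad \nu_t=m_t/Z_t,\qquad A_t=\int h\otimes h\,M_t\,dP .
\]
Since $h$ is bounded, $dZ_t=\ip{m_t}{dB_t}$ and $dm_t=A_t\,dB_t$.

\emph{Step 1: kernel estimates.} Let $e=g-h$. The quantities $\|\E_P\,e\otimes g\|_\HS^2=\E_P(JK)$ and $\E_P\ip{e(X_1)}{g(X_2)}^2$ are both at most $\sigma(\E_PJ^2)^{1/2}=o(\sigma^2)$. Expanding $h=g-e$ gives
\begin{equation}\label{eq:close}
\|A_0-\Omega\|_\HS=o(\sigma),\qquad \E_P(U-U^h)^2=\tbinom n2\E_P(K-H)^2=o(v^2).
\end{equation}
For $x\ge0$ we have $e^x-1\le x^{q-2}e^x$. By Young's inequality and Assumption~\ref{ass:B},
\begin{equation}\label{eq:E1}
\E_P\big[(K^2+H^2)(e^{2t_1|H|}-1)\big]\le Ct_1^{q-2}\,o(n^{q/2-1}\sigma^q)=o(\sigma^2).
\end{equation}
Consequently, for $t\le t_1$,
\begin{equation}\label{eq:E2}
\E_P(e^{tH}-1)^2\le t_1^2\,\E_P(H^2e^{2t_1|H|})=O(n^{-2}).
\end{equation}

\emph{Step 2: the tilted laws under $\W$.} For an integrable Hilbert-valued function $f$, the process $\int f(M_t-1)\,dP$ is a martingale with second moment
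\[
\E_P\big[\ip{f(X_1)}{f(X_2)}\{e^{tH(X_1,X_2)}-1\}\big].
\]
Take $f=1$, $h\otimes h$, $g\otimes g$ and $e$ in turn. By \eqref{eq:E1}, \eqref{eq:E2} and Doob's inequality, the following bounds hold in $L^2(\W)$ after taking the supremum over $t\le t_1$:
\begin{equation}\label{eq:four}
\begin{aligned}
|Z_t-1|&=o(1),& \|A_t-A_0\|_\HS&=o(\sigma),\\
\Big\|\int g\otimes g\,M_t\,dP-\Omega\Big\|_\HS&=o(\sigma),\qquad&
\Big|\int eM_t\,dP\Big|&=o(\sqrt{\sigma/n}).
\end{aligned}
\end{equation}
Since $m_t-A_0B_t=\int_0^t(A_u-A_0)\,dB_u$, its supremum has second moment $o(\sigma^2t_1)$. The martingale $|A_0B_t|^2-t\|A_0\|_\HS^2$ has variance $2t^2\tr A_0^4$, which is $o(t_1^2\sigma^4)$ by Assumption~\ref{ass:A} and \eqref{eq:close}. Therefore
\begin{equation}\label{eq:nu}
\sup_{t\le t_1}\big||\nu_t|^2-\sigma^2t\big|=o_\W(\sigma^2t_1).
\end{equation}
Now $\mu_{Q_t}=\nu_t+Z_t^{-1}\int eM_t\,dP$ and $\sigma^2t_1\asymp\sigma/n$. Thus \eqref{eq:four} and \eqref{eq:nu} give, uniformly in $t\le t_1$,
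\[
s(Q_t)=vt+o_\W(1),\qquad\|\Omega_{Q_t}-\Omega\|_\HS=o_\W(\sigma).
\]
The kernel $K_Q$ is the double centering of $K$, so $\E_Q|K_Q|^q\le4^q\E_Q|K|^q$. Moreover,
\[
\E_\W\big[Z_t^2\,\E_{Q_t}|K|^q\big]=\E_P(|K|^qe^{tH})=o(n^{q/2-1}\sigma^q).
\]
Hence there is $\delta_n\to0$ such that
\[
\sup_{t\le t_1}\W\{Q_t\notin\mathcal N_n(\delta_n)\text{ or }|s(Q_t)-vt|>\delta_n\}\to0 .
\]
Take $\epsilon_n\ge\delta_n$ and define
\[
t_0=(s+\delta_n)/v,\qquad \tau=t_0\wedge\inf\{t:|\nu_t|^2\ge2\sigma^2t_1\}.
\]
The event $F_n=\{\tau=t_0,\ Q_{t_0}\in\mathcal A_n(s,\epsilon_n)\}$ satisfies $\W(F_n)\to1$.

\emph{Step 3: the mass of the prior.} Since $dZ_t=Z_t\ip{\nu_t}{dB_t}$,
\[
Z_\tau^n=\exp\Big\{n\int_0^\tau\ip{\nu_t}{dB_t}-\frac{n^2}2\int_0^\tau|\nu_t|^2dt\Big\}
\exp\Big\{\binom n2\int_0^\tau|\nu_t|^2dt\Big\}.
\]
The stopping rule ensures that $n^2\int_0^\tau|\nu_t|^2dt\le2n^2\sigma^2t_1^2=O(1)$. The first factor therefore has mean one and bounded second moment. The second factor is bounded and, by \eqref{eq:nu}, tends to $e^{s^2/2}$ in probability. Thus
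\begin{equation}\label{eq:mass}
\E_\W Z_\tau^n\to e^{s^2/2},\qquad \E_\W[Z_\tau^n;F_n^c]\to0 .
\end{equation}

\emph{Step 4: the likelihood.} Let $Y=\sum_ih(X_i)$. By Lemma~\ref{lem:exit},
\[
L:=\E_\W\prod_iM_\tau(X_i)=\E_{\W^Y}e^{\tau U^h}.
\]
Fix $a>0$. On the event $\{t_1|U^h|\le a\}$, the same change of measure gives
\[
|L-e^{t_0U^h}|\le e^a\,\W^Y(\tau<t_0)\le e^{2a}\,\E_\W\Big[\prod_iM_\tau(X_i);F_n^c\Big].
\]
The last expectation has $P$-mean $\E_\W[Z_\tau^n;F_n^c]\to0$. Since $t_1U^h$ is tight, \eqref{eq:close} yields $L=e^{sU/v}+o_P(1)$.

Let $\pi_n$ be the law of $Q_\tau$ under the probability measure proportional to $1_{F_n}Z_\tau^n\,d\W$. By \eqref{eq:mass}, its mixture has likelihood ratio $\Lambda_n=e^{sU/v-s^2/2}+o_P(1)$. This proves (ii).

\emph{Step 5: the bound and rigidity.} The variables $\Lambda_n$ have mean one and a lognormal limit with mean one, so they are uniformly integrable. Hence $\E_{G_n}\psi_n\to\Phi(s-z)$. With $k=e^{sz-s^2/2}$, the tests $\psi_n$ and $1\{\Lambda_n>k\}$ agree with $P$-probability tending to one. Therefore
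\[
\E_{G_n}\varphi_n=\Phi(s-z)-\E_P\{|\Lambda_n-k||\varphi_n-\psi_n|\}-k(\alpha-\E_P\varphi_n)+o(1).
\]
The left side is at least the infimum in (iii), which gives the bound. If the bound is attained, the second term on the right tends to zero. The limit law of $\Lambda_n$ has no atom at $k$, so $\E_P|\varphi_n-\psi_n|\to0$. \qed

\section{Proof of Theorem \ref{thm:cov}}

The kernels of $g^F$ and $g^{od}$ are $(x'y)^2-|x|^2-|y|^2+p$ and $(x'y)^2-\sum_jx_j^2y_j^2$. Put $q_1=2+\eta/2>q$. Conditioning on one argument and using \eqref{eq:mom} and Minkowski's inequality gives $\|K\|_{L^{q_1}}\le Cp$. Also $\tr\Omega=\E_P|g|^2\ge p^2-Cp$, and $\Omega$ has rank at most $p^2$, so $\sigma\ge p-C$. Thus $\sigma\asymp p$, and \eqref{eq:qf} is equivalent to Assumption~\ref{ass:A}.

\subsection{Sufficiency}

By Theorem~\ref{thm:minimax}, it is enough to verify Assumption~\ref{ass:B}.

Suppose $p=o(n\log n)$. Choose $R\to\infty$ with $R^2p=o(n\log n)$. Let $E=\{|x|^2\le Rp\}$ and $h=g1_E-\E_P(g1_E)$. Then $H$ and $J$ are the double centerings of $K1_{E\times E}$ and $K1_{E^c\times E^c}$. Hence $\|H\|_{L^q}\le Cp$. Since $P(E^c)\le1/R$, H\"older's inequality gives $\E_PJ^2=o(p^2)$. Finally $|H|\le8R^2p^2$, so $e^{a|H|/(n\sigma)}\le n^{o(1)}$. This proves Assumption~\ref{ass:B}.

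Suppose instead that the coordinates are independent and centered. Obtain $\tilde X$ by truncating each coordinate at $R=n^{1/8}$ and recentering it. Let $h=g(\tilde X)-\E_Pg(\tilde X)$. The entries of $g$ indexed by distinct unordered pairs are uncorrelated and have bounded variances. Thus $\|\Omega\|_\op=O(1)$, which proves \eqref{eq:qf}. The entries of $g-h$ are likewise uncorrelated, and their variances tend to zero uniformly by \eqref{eq:mom}. Hence $\E_PJ^2=o(p^2)$.

By Rosenthal's inequality, $\tilde X$ satisfies \eqref{eq:mom}, so $\|H\|_{L^{q_1}}\le Cp$. Also $|H|\le(\tilde X_1'\tilde X_2)^2+CR^4p$. The inner product is a sum of $p$ independent centered variables bounded by $4R^2$. Hoeffding's lemma and $R^4=o(n)$ give $\E_Pe^{a|H|/(n\sigma)}\to1$ for every $a$. By H\"older's inequality, the expectation in Assumption~\ref{ass:B} is $O(\sigma^q)$.

\subsection{Necessity}

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\Omega$, with eigenvectors $u_j$. If \eqref{eq:qf} fails, pass to a subsequence along which $\lambda_j/\sigma\to\ell_j$ for every $j$ and $\ell:=\ell_1>0$. Since $\sum_j\ell_j^2\le1$, there is a finite $k$ with $\ell_k=\ell>\ell_{k+1}$. Let $\Pi$ be the projection on $u_1,\dots,u_k$.

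\emph{Step 1: the Gaussian approximation.} Use the notation of Lemma~\ref{lem:replace}, with $m$ bounded. We have $\|\Gamma-\Omega/\sigma\|_\HS\to0$. Thus the covariance of $\Pi\zeta$ tends to $\ell I_k$, and its cross-covariance with $(I-\Pi)\zeta$ tends to zero. Regressing the latter on the former gives
\[
|\zeta|^2-\tr\Gamma=|\Pi\zeta|^2-k\ell+V+o_P(1),\qquad V=|\zeta'|^2-\tr\Gamma' .
\]
Here $\zeta'\sim N(m-\Pi m,\Gamma')$ is independent of $\Pi\zeta$, and $\|\Gamma'-(I-\Pi)\Omega/\sigma\|_\HS\to0$.

\emph{Step 2: a competitor.} Reject when $|\Pi\hat\zeta|>c_1$ or $2U/(n\sigma)>c_1$, with the constant $c_1$ so large that the level is at most $\alpha$. For $w>0$, the Gaussian Laplace transform gives
\[
\E e^{-wV}\le\exp\Big\{w^2\|\Gamma'\|_\HS^2-\frac{w|m-\Pi m|^2}{1+2w\|\Gamma'\|_\op}\Big\}.
\]
Fix $w$ so large that $w/(1+2w\ell_{k+1})>1/(2\ell)$. Up to $o(1)$, the probability of $|\Pi\zeta|\le c_1$ is at most $\exp\{-|\Pi m|^2/(2\ell)+c_1|m|/\ell\}$. By independence and Markov's inequality, the competitor accepts with probability at most
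\[
C\exp\{-|m|^2/(2\ell)+c_1|m|/\ell\}+o(1).
\]
This bound decreases in $|m|$ beyond $c_1$. If $|m|\to\infty$, the acceptance probability tends to zero by Lemma~\ref{lem:replace}(c). Put $r^2=\sqrt2\,s$ and take $r\ge c_1$. The largest acceptance probability over $\mathcal A_n(s,\epsilon_n)$ is then asymptotically at most
\begin{equation}\label{eq:upper}
C\exp\{-r^2/(2\ell)+c_1r/\ell\},
\end{equation}
where $C$ does not depend on $r$.

\emph{Step 3: an alternative along $u_1$.} Let $\xi=\ip g{u_1}/\sqrt{\lambda_1}$. Since $\lambda_1\xi(x)=\E_P\{K(x,X)\xi(X)\}$, we have $\|\xi\|_{L^q}\le\|K\|_{L^q}/\lambda_1=O(1)$. Truncate $\xi$ at $n^{1/4}$ and recenter it to obtain $\tilde\xi$, with $\|\tilde\xi-\xi\|_{L^2}\to0$. Put
\[
dQ=(1+b_n\tilde\xi)\,dP,\qquad b_n\sim r\{\sigma/(n\lambda_1)\}^{1/2}.
\]
Then $m=ru_1+o(1)$, and $b_n$ can be chosen so that $|m|=r$. The density tends to one uniformly, so $Q\in\mathcal A_n(s,\epsilon_n)$ when $\epsilon_n\to0$ slowly.

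Under this alternative, $V$ has the same limits as $V_0=\sum_{j>k}(\lambda_j/\sigma)(N_j^2-1)$, where the $N_j$ are independent standard normal variables. The coefficients with $j>p$ are each at most $p^{-1/2}$. At most $p^2$ of them are nonzero, and their sum is at least $\tr\Omega/\sigma-\sqrt p$, which is of order $p$. Their part of $V_0$ is therefore asymptotically normal with variance bounded away from zero. The remaining part is independent of it and tight. Hence $\liminf_n\Pr(V_0<-M)>0$ for every $M$.

\emph{Step 4: comparison.} If $1\{U>c_n\}$ has asymptotic level $\alpha$, then $2c_n/(n\sigma)$ is bounded below, by tightness. The corresponding threshold of $\psi_n$ converges in probability to $\sqrt2z$. Put $y=c_1+2$. In the Gaussian approximation, either test accepts when $|\Pi\zeta-yu_1|<1$ and $V<-M$, for a constant $M$ that does not depend on $r$. For $r\ge y$, its acceptance probability at the alternative of Step 3 is thus asymptotically at least
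\[
c'\exp\{-(r-y+1)^2/(2\ell)\}=c''\exp\{-r^2/(2\ell)+(c_1+1)r/\ell\},
\]
with $c',c''>0$ independent of $r$. For large $r$ this exceeds \eqref{eq:upper}, so neither test is locally minimax. \qed

\begin{thebibliography}{99}\small
\bibitem{} Andrews, D. W. K. and Ploberger, W. (1995). Admissibility of the likelihood ratio test when a nuisance parameter is present only under the alternative. \emph{Ann. Statist.} 23.
\bibitem{} Birnbaum, A. (1955). Characterizations of complete classes of tests of some multiparametric hypotheses, with applications to likelihood ratio tests. \emph{Ann. Math. Statist.} 26.
\bibitem{} Blanchard, G. and Fermanian, J.-B. (2021). Nonasymptotic one- and two-sample tests in high dimension with unknown covariance structure. arXiv:2109.01730.
\bibitem{} Brown, L. D. and Marden, J. I. (1989). Complete class results for hypothesis testing problems with simple null hypotheses. \emph{Ann. Statist.} 17.
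\bibitem{} Brown, L. D. and Marden, J. I. (1992). Local admissibility and local unbiasedness in hypothesis testing problems. \emph{Ann. Statist.} 20.
\bibitem{} Butucea, C. and Zgheib, R. (2016). Sharp minimax tests for large covariance matrices and adaptation. \emph{Electron. J. Stat.} 10.
\bibitem{} Cai, T. T. and Ma, Z. (2013). Optimal hypothesis testing for high dimensional covariance matrices. \emph{Bernoulli} 19.
\bibitem{} Chen, S. X., Zhang, L.-X. and Zhong, P.-S. (2010). Tests for high-dimensional covariance matrices. \emph{J. Amer. Statist. Assoc.} 105.
\bibitem{} Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23.
\bibitem{} Giri, N., Kiefer, J. and Stein, C. (1963). Minimax character of Hotelling's $T^2$ test in the simplest case. \emph{Ann. Math. Statist.} 34.
\bibitem{} Hall, P. (1984). Central limit theorem for integrated square error of multivariate nonparametric density estimators. \emph{J. Multivariate Anal.} 14.
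\bibitem{} Hansen, P. R., Ploberger, W. and Tong, C. (2026). Local optimality and rigidity of Frobenius tests for dense high-dimensional covariance alternatives. arXiv:2609.27200.
\bibitem{} Huang, K. H., Liu, X., Duncan, A. B. and Gandy, A. (2023). A high-dimensional convergence theorem for U-statistics with applications to kernel-based testing. arXiv:2302.05686.
\bibitem{} John, S. (1971). Some optimal multivariate tests. \emph{Biometrika} 58.
\bibitem{} Kahane, J.-P. (1985). Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} 9.
\bibitem{} Kiefer, J. and Schwartz, R. (1965). Admissible Bayes character of $T^2$-, $R^2$-, and other fully invariant tests for classical multivariate normal problems. \emph{Ann. Math. Statist.} 36.
\bibitem{} Kim, I. and Ramdas, A. (2020). Dimension-agnostic inference using cross U-statistics. arXiv:2011.05068.
\bibitem{} Ledoit, O. and Wolf, M. (2002). Some hypothesis tests for the covariance matrix when the dimension is large compared to the sample size. \emph{Ann. Statist.} 30.
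\bibitem{} Li, T. and Yuan, M. (2019). On the optimality of Gaussian kernel based nonparametric tests against smooth alternatives. arXiv:1909.03302.
\bibitem{} Nagao, H. (1973). On some test criteria for covariance matrix. \emph{Ann. Statist.} 1.
\bibitem{} Stein, C. (1956). The admissibility of Hotelling's $T^2$-test. \emph{Ann. Math. Statist.} 27.
\bibitem{} Wald, A. (1943). Tests of statistical hypotheses concerning several parameters when the number of observations is large. \emph{Trans. Amer. Math. Soc.} 54.
\bibitem{} Xu, M., Zhang, D. and Wu, W. B. (2014). $L^2$ asymptotics for high-dimensional data. arXiv:1405.7244.
\end{thebibliography}

\end{document}
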